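\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tN}{\tilde N^{\varepsilon}}
\begin{document}

\title{Necessary and Sufficient Conditions for Moderate Deviations\\ of Stochastic Differential Equations with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
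Small noise equations with Lipschitz coefficients, driven by a Poisson random measure, are studied without exponential integrability assumptions. In finite dimensions, the moderate deviation principle at a monotone scale is shown to hold locally uniformly in the initial condition if and only if the limiting flow is $C^1$ and the jumps satisfy a tail condition of Ledoux's type. For a fixed initial point an exact tail criterion is obtained at every scale, under a side condition that cannot be omitted. Infinite dimensional equations are treated in both the variational and the mild formulation.

\medskip\noindent\textbf{MSC 2020 subject classifications:} 60F10, 60H10, 60H15, 60J76
\end{abstract}

\section{Introduction}

A moderate deviation principle (MDP) describes the fluctuations of a small noise system on the scales between the central limit theorem and the Freidlin--Wentzell theory \cite{FW}. For stochastic differential equations (SDE) driven by a Poisson random measure (PRM), the basic results in finite and infinite dimensions are due to Budhiraja, Dupuis and Ganguly \cite{BDG}. They assume that the coefficients have Lipschitz derivatives. They also assume that the jump coefficient and its Lipschitz constant are controlled by functions $h\in L^1\cap L^2$ for which $e^{\delta h^2}$ is integrable on sets of finite measure. An account with ordinary exponential moments is given in \cite{BD}. The method has been applied to equations of fluid dynamics in \cite{DXZZ} and recently in \cite{GS,ZGW}, in each case under exponential integrability.

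For independent and identically distributed real random variables $\xi_i$ the exact hypothesis is known. Suppose they are centered with finite variance, $b_n/\sqrt n\uparrow\infty$ and $b_n/n\downarrow0$. Then $b_n^{-1}\sum_{i\le n}\xi_i$ satisfies the MDP if and only if
\begin{equation}\label{ledoux}
\frac{n}{b_n^2}\log\big(n\,\PP(|\xi_1|>b_n)\big)\to-\infty .
\end{equation}
See Chen \cite{Ch}, Ledoux \cite{Le}, Eichelsbacher and L\"owe \cite{EL} and Arcones \cite{Ar}, and \cite{HL} for trajectories. Sufficient conditions of the same kind were found for martingales by Puhalskii \cite{Pu94} and Djellout \cite{Dj}, and for triangular arrays by Merlev\`ede and Peligrad \cite{MP}. For finite dimensional Markov processes, sufficient conditions in terms of power or semi-exponential moments appear in the monographs \cite{We,Pu01}.

The purpose of this paper is to find the exact hypothesis for equations of the form
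\begin{equation}\label{sde}
X^\e(t)=X^\e(0)+\int_0^tF(X^\e(s))\,ds+\e\int_{\X\times[0,t]}G(X^\e(s-),y)\,\tN(dy,ds),
\end{equation}
where $\tN$ is a compensated PRM with intensity $\e^{-1}\nu(dy)ds$. Let $X^0$ be the noiseless solution and $Y^\e=(X^\e-X^0)/a(\e)$, with $\sqrt\e\ll a(\e)\ll1$. We assume only that $F$ is Lipschitz and that $x\mapsto G(x,\cdot)$ is Lipschitz into $L^2(\nu)$. Theorem \ref{thm:unif} states that, for nondecreasing $a$, the MDP in $\R^d$ holds locally uniformly in the initial condition if and only if the flow of $F$ is continuously differentiable and
\begin{equation}\label{main}
\frac{\e}{a^2(\e)}\log\Big(\frac1\e\,\sup_{x\in K}\nu\Big\{y:|G(x,y)|>\frac{a(\e)}{\e}\Big\}\Big)\to-\infty\quad\text{for every compact }K\subset\R^d .
\end{equation}
No form is assumed for the rate function. It is necessarily the quadratic one.

The setting of \cite{BDG} is that of one initial point and an arbitrary scale. There Theorem \ref{thm:fixed} gives a necessary and sufficient condition on the jumps along $X^0$, under a tail condition on the Lipschitz constant of $G$ that is much weaker than the one in \cite{BDG}. One might expect that this side condition can be dropped. It cannot: without it the criterion is neither necessary nor sufficient, and the MDP can depend on the arithmetic nature of a jump rate. In infinite dimensions, Theorem \ref{thm:var} removes exponential integrability from \cite[Theorem 2.14]{BDG} and from the MDP of Ganguly and Sundar \cite{GS}, with a converse under an additional assumption. Theorem \ref{thm:mild} gives exact criteria for mild solutions.

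We comment briefly on the proofs, which do not use a variational representation. Sufficiency rests on one exponential estimate for Hilbert space valued integrals. It combines the familiar division of jumps into small, intermediate and large ones \cite{Pu94,Dj,MP} with a smoothing of the norm as in \cite{CM}. An averaging argument then replaces differentiability of $F$ by differentiability of its flow. The difficulty in proving necessity is that the law of the jumps changes with the state. We show that a violation of \eqref{main} at one point persists on a ball which, although exponentially small, is occupied long enough to be detected at the speed of the MDP.

Section \ref{sec:main} states the results. Sections \ref{sec:gen} to \ref{sec:inf} contain the proofs, and Section \ref{sec:ex} contains applications and counterexamples.

\medskip\noindent\textbf{Notation:}
A \emph{scale} is a function $a:(0,1]\to(0,\infty)$ such that $a(\e)\to0$ and $a^2(\e)/\e\to\infty$ as $\e\to0$. It is \emph{monotone} if it is nondecreasing. We write
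\[
a=a(\e),\qquad v=v(\e)=a^2/\e,\qquad r=r(\e)=a/\e,\qquad\text{so that}\quad v=ar=\e r^2 .
\]
Nonnegative numbers $p_\e$ are \emph{negligible} if $v^{-1}\log p_\e\to-\infty$. A rate function is a $[0,\infty]$-valued function with compact level sets. A family $\{Z^\e\}$ satisfies the large deviation principle (LDP) with rate function $I$ if, for all open $O$ and closed $C$,
\[
\liminf_{\e\to0}v^{-1}\log\PP(Z^\e\in O)\ge-\inf_OI,\qquad \limsup_{\e\to0}v^{-1}\log\PP(Z^\e\in C)\le-\inf_CI .
\]
Hilbert spaces are real and separable. The space $D([0,T]:H)$ of right continuous paths with left limits (RCLL) carries a Skorokhod metric $d$ dominated by the uniform norm $\|\cdot\|_\infty$. Recall that $C([0,T]:H)$ is closed in it and that convergence to a continuous path is uniform. Statement numbers in \cite{BDG} refer to the arXiv version of January 2014.

\section{Preliminaries and Main Results}\label{sec:main}

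\subsection{Poisson Random Measure and a Tail Condition}

Let $\nu$ be a locally finite measure on a locally compact Polish space $\X$. Fix $T\in(0,\infty)$, and let $\nu_T(dy,ds)=\nu(dy)ds$ on $\X\times[0,T]$. On a filtered probability space satisfying the usual conditions, let $N^\e$ be a PRM relative to the filtration with intensity $\e^{-1}\nu_T$, and let $\tN=N^\e-\e^{-1}\nu_T$. The norm of $L^2(\nu_T;H)$ is denoted by $\|\cdot\|_2$.

The only MDP we take from the literature is the classical one for Poisson processes. It is a special case of \cite[Theorem 2.7]{BDG}; see also \cite{De}.

\begin{theorem}\label{thm:poi}
Let $B_1,\dots,B_n\subset\X$ be disjoint sets of finite measure, and let $W^\e_i(t)=r^{-1}\tN(B_i\times[0,t])$. Then $\{W^\e\}$ satisfies the LDP in $D([0,T]:\R^n)$ with rate function
\[
w\mapsto\inf\Big\{\tfrac12\|\psi\|_2^2:\ \psi\in L^2(\nu_T),\ w_i(t)=\int_{B_i\times[0,t]}\psi\,d\nu_T\text{ for all }i,t\Big\}.
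\]
\end{theorem}

Exponential integrability will be replaced by the following property. It is a form of the conditions in \cite{Pu94} and \cite[Theorem 3]{MP}.

\begin{definition}
A family $\{\theta_\e\}$ of nonincreasing functions from $(0,\infty)$ to $[0,\infty]$ is \emph{light} (for the scale $a$) if, for every $\lambda\ge1$,
\begin{equation}\label{light}
\lim_{\e\to0}\ \sup_{1/\lambda\le u\le v}e^{\lambda u}a^{-2}\theta_\e(u/a)=0 .
\end{equation}
A single function is light if the corresponding constant family is.
\end{definition}

Lightness is preserved by sums, by passing to a smaller family, and by the substitution $\theta_\e(w)\mapsto C\theta_\e(cw)$ with $c,C>0$. A family that vanishes for $w\ge w_\e$, where $aw_\e\to0$, is light. Part (a) of the next lemma connects \eqref{light} with \eqref{ledoux}. Its proof adapts the comparison of scales used in \cite{Dj,EL}.

\begin{lemma}\label{lem:light}
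\begin{enumerate}
\item[(a)] If $\{\theta_\e\}$ is light, then $\e^{-1}\theta_\e(r)$ is negligible. The converse holds if $a$ is monotone and $\theta_\e(w)$ is nondecreasing in $\e$.
\item[(b)] A function $\theta$ with $\limsup_{w\to\infty}w^{-1}\log\theta(w)<0$ is light for every scale. Any other function fails to be light for some monotone scale.
\item[(c)] For $a=\e^\gamma$ with $0<\gamma<1/2$, a function $\theta$ is light if and only if $w^{-(1-2\gamma)/(1-\gamma)}\log\theta(w)\to-\infty$ as $w\to\infty$.
\item[(d)] If $a$ is monotone and $\theta(w)=w^{-p+o(1)}$ with $2<p<\infty$, then $\theta$ is light if and only if $v=o(\log(1/\e))$.
\end{enumerate}
\end{lemma}

\subsection{A General Moderate Deviation Result}

Let $H$ be a Hilbert space. For $g\in L^2(\nu_T;H)$, $\psi\in L^2(\nu_T)$ and $m\in D([0,T]:H)$ put
\[
\Lambda_g\psi(t)=\int_{\X\times[0,t]}g\psi\,d\nu_T,\qquad J_g(m)=\inf\big\{\tfrac12\|\psi\|_2^2:\Lambda_g\psi=m\big\},
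\]
with $\inf\emptyset=\infty$. Note that $\|\Lambda_g\psi\|_\infty\le\|g\|_2\|\psi\|_2$.

\begin{condition}\label{cond:gen}
The $H$-valued integrands $g^\e(y,s)$ are predictable, $g\in L^2(\nu_T;H)$ is deterministic, and the following hold almost surely.
\begin{enumerate}
\item[(a)] $\|g^\e-g\|_2\le\delta_\e$, for constants $\delta_\e\to0$.
\item[(b)] $\nu_T\{\|g^\e\|>w\}\le\theta_\e(w)$ for all $w>0$, for a deterministic light family $\{\theta_\e\}$.
\end{enumerate}
\end{condition}

\begin{theorem}\label{thm:gen}
Under Condition \ref{cond:gen}, the processes $M^\e(t)=r^{-1}\int_{\X\times[0,t]}g^\e\,d\tN$ satisfy the LDP in $D([0,T]:H)$ with rate function $J_g$.
\end{theorem}

\subsection{Finite Dimensional SDEs}

We consider \eqref{sde} under the standard condition for strong existence and uniqueness.

\begin{condition}\label{cond:lip}
The maps $F:\R^d\to\R^d$ and $G:\R^d\times\X\to\R^d$ are measurable, $G(x,\cdot)\in L^2(\nu)$ for all $x$, and for some $L<\infty$ and all $x,x'$,
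\[
|F(x)-F(x')|\le L|x-x'|,\qquad\|G(x,\cdot)-G(x',\cdot)\|_{L^2(\nu)}\le L|x-x'| .
\]
\end{condition}

The tail of the jumps at the state $x$ is denoted by
\[
\Theta(x,w)=\nu\{y:|G(x,y)|>w\}.
\]
Let $\phi_t$ be the flow of $\dot x=F(x)$. Call $x$ \emph{regular} if $\phi_t$ is differentiable at $x$ for every $t\in[0,T]$. In that case $Q_x(t)=D\phi_t(x)$ is invertible and Lipschitz in $t$, and $A_x=\dot Q_xQ_x^{-1}$ is bounded. Almost every $x$ is regular. If $F$ is differentiable at $\phi_t(x)$ for almost every $t$, then $x$ is regular and $A_x(t)=DF(\phi_t(x))$. These facts are proved in Lemma \ref{lem:flow}.

For regular $x$ and $z\in\R^d$, let $I_{x,z}(\eta)$ be the infimum of $\frac12\|\psi\|_2^2$ over all $\psi\in L^2(\nu_T)$ such that
\begin{equation}\label{skel}
\eta(t)=z+\int_0^tA_x(s)\eta(s)\,ds+\int_{\X\times[0,t]}G(\phi_s(x),y)\psi(y,s)\,\nu(dy)ds,\qquad t\in[0,T].
\end{equation}
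Given deterministic $x_\e,z_\e\in\R^d$, we solve \eqref{sde} with
\begin{equation}\label{Ydef}
X^\e(0)=x_\e+az_\e,\qquad\text{and put}\qquad Y^\e(t)=\frac{X^\e(t)-\phi_t(x_\e)}{a}.
\end{equation}
Statement (i) below is the sequential form of local uniformity in the initial condition.

\begin{theorem}\label{thm:unif}
Assume Condition \ref{cond:lip} and let $a$ be monotone. The following are equivalent.
\begin{enumerate}
\item[(i)] For each $(x,z)\in\R^{2d}$ there is a rate function on $D([0,T]:\R^d)$ with which $\{Y^\e\}$ satisfies the LDP whenever $(x_\e,z_\e)\to(x,z)$.
\item[(ii)] The map $\phi_t$ is continuously differentiable for each $t\in[0,T]$, and \eqref{main} holds.
\end{enumerate}
When they hold, the rate function is $I_{x,z}$.
\end{theorem}

We next fix $x_\e=x_0$ and $z_\e=0$, and write $X^0(t)=\phi_t(x_0)$. For $R>0$ define
\begin{equation}\label{thetas}
\theta^0(w)=\int_0^T\Theta(X^0(s),w)\,ds,\qquad\theta^R_\e(w)=\int_0^T\sup_{|x-X^0(s)|<Ra}\Theta(x,w)\,ds .
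\end{equation}
The last integrand is lower semicontinuous in $s$, hence measurable.

\begin{condition}\label{cond:LG}
There is a measurable function $L_G$ such that $|G(x,y)-G(x',y)|\le L_G(y)|x-x'|$ for all $x,x',y$, and the family $w\mapsto\nu\{aL_G>w\}$ is light.
\end{condition}

For a monotone scale, the last requirement says that $\e^{-1}\nu\{L_G>1/\e\}$ is negligible.

\begin{theorem}\label{thm:fixed}
Assume Condition \ref{cond:lip} and let $x_0$ be regular. Say that the MDP holds if $\{Y^\e\}$ satisfies the LDP in $D([0,T]:\R^d)$ with rate function $I_{x_0,0}$.
\begin{enumerate}
\item[(a)] For any scale, the MDP holds if $\{\theta^R_\e\}$ is light for every $R$.
\item[(b)] For any scale, under Condition \ref{cond:LG}, the MDP holds if and only if $\theta^0$ is light.
\item[(c)] Let $a$ be monotone, $c>0$, and $h\ge0$ measurable. Suppose that $|G(x,\cdot)|\le h$ for $x$ in a neighborhood of $X^0([0,T])$, and that $|G(x,\cdot)|\ge ch$ for $x$ in a neighborhood of some point $X^0(t_0)$. Then the MDP holds if and only if $\e^{-1}\nu\{h>r\}$ is negligible.
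\end{enumerate}
\end{theorem}

\begin{remark}\rm
(1) Part (b) contains \cite[Theorem 2.7]{BDG}. The equation there is \eqref{sde} with the differentiable drift $F=b+\int G(\cdot,y)\nu(dy)$. The hypotheses there give Gaussian bounds for $\theta^0$ and for the tail of $L_G$, so Lemma \ref{lem:light}(b) applies. We do not need $G$ to be differentiable, and we allow jumps of infinite variation.

(2) Part (c) applies to L\'evy driven equations, where $G(x,y)=\sigma(x)y$, as soon as the matrix $\sigma(X^0(t_0))$ is injective for one $t_0$.

(3) Lemma \ref{lem:light} makes the criteria explicit. For example, when the flow is $C^1$, statement (i) holds at all monotone scales if and only if $\sup_{x\in K}\Theta(x,w)$ decays exponentially for each compact $K$. If these tails are of order $e^{-w^\alpha}$ with $0<\alpha<1$, it holds at $a=\e^\gamma$ exactly when $(1-\alpha)/(2-\alpha)<\gamma<1/2$.

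(4) The flow can be $C^1$ when $F$ is not. If $d=1$ and $F>0$, then $\phi_t'(x)=F(\phi_t(x))/F(x)$.
\end{remark}

\subsection{Infinite Dimensional SDEs}\label{sec:infstat}

Let $V\subset H\subset V'$ be a Gelfand triple of Hilbert spaces, with duality $\langle\cdot,\cdot\rangle$. We allow $V=H$. The norm of $H$ is $\|\cdot\|$. Let $H_1$ be a Hilbert space into which $V'$ embeds continuously and $H$ embeds compactly. Let $\mathcal D\subset V$ be a Borel set, and let $F:[0,T]\times\mathcal D\to V'$ and $G:\mathcal D\times\X\to H$ be measurable. They are extended by zero off $\mathcal D$.

We suppose given adapted solutions $X^\e$ of \eqref{sde} in $V'$, with drift $F(s,X^\e(s))$ and initial value $x_0\in H$, and a solution $X^0\in C([0,T]:H)$ of the noiseless equation. All of them are required to have paths in $D([0,T]:H)\cap L^2([0,T]:V)$, values in $\mathcal D$ at almost every time, and drift in $L^2([0,T]:V')$. Let $Y^\e=(X^\e-X^0)/a$. Define $\Theta$ and \eqref{thetas} using the norm of $H$.

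\begin{condition}\label{cond:var}
Below, $t$ ranges over almost all of $[0,T]$, $x,x'\in\mathcal D$, and $z=x-X^0(t)$.
\begin{enumerate}
\item[(a)] $G(x,\cdot)\in L^2(\nu;H)$ and $\|G(x,\cdot)-G(x',\cdot)\|_{L^2(\nu;H)}\le L\|x-x'\|$.
\item[(b)] For some $c_0>0$ and some nonnegative $\ell\in L^1[0,T]$,
\[
\langle F(t,x)-F(t,X^0(t)),z\rangle\le\ell(t)\|z\|^2-c_0\|z\|_V^2 .
\]
\item[(c)] There are bounded linear operators $A(t):V\to H_1$, strongly measurable in $t$ and with square integrable norms, and a set $\Phi$ of continuous linear functionals separating the points of $H_1$, such that for $\varphi\in\Phi$,
\[
\big|\varphi\big(F(t,x)-F(t,X^0(t))-A(t)z\big)\big|\le\rho_\varphi(\|z\|)\,\|z\|_V .
\]
Here $\rho_\varphi$ is nondecreasing and $\rho_\varphi(0+)=0$.
\item[(d)] The equation $\zeta(\cdot)=\int_0^\cdot A(s)\zeta(s)ds$ has only the zero solution in
\[
\mathcal C=C([0,T]:H_1)\cap L^\infty([0,T]:H)\cap L^2([0,T]:V).
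\]
\end{enumerate}
\end{condition}

\begin{theorem}\label{thm:var}
Assume Condition \ref{cond:var} and let $g(y,s)=G(X^0(s),y)$.
\begin{enumerate}
\item[(a)] If $\{\theta_\e^R\}$ is light for every $R$, then $\{Y^\e\}$ satisfies the LDP in $D([0,T]:H_1)$ with rate function
\[
I(\eta)=\inf\Big\{\tfrac12\|\psi\|_2^2:\ \eta=\int_0^\cdot A(s)\eta(s)\,ds+\Lambda_g\psi\Big\}\quad\text{for }\eta\in\mathcal C,
\]
and $I=\infty$ off $\mathcal C$.
\item[(b)] Let $a$ be monotone, $c>0$, and $h\ge0$ measurable. Suppose that $\|G(x,\cdot)\|\le h$ for $x\in\mathcal D$ in an $H$-neighborhood of $X^0([0,T])$, and that $\|G(x,\cdot)\|_{H_1}\ge ch$ for $x\in\mathcal D$ in an $H_1$-neighborhood of some $X^0(t_0)$. Then this LDP holds if and only if $\e^{-1}\nu\{h>r\}$ is negligible.
\end{enumerate}
\end{theorem}

In Section \ref{sec:ex} we check that Condition \ref{cond:var} holds in the settings of \cite{BDG} and \cite{GS}.

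For semilinear equations there is no need to weaken the norm. Let $S$ be a strongly continuous contraction semigroup on $H$, and let $F,G$ satisfy Condition \ref{cond:lip} with $H$ in place of $\R^d$. For $x_0\in H$ the equation
\begin{equation}\label{mild}
X^\e(t)=S(t)x_0+\int_0^tS(t-s)F(X^\e(s))\,ds+\e\int_{\X\times[0,t]}S(t-s)G(X^\e(s-),y)\,\tN(dy,ds)
\end{equation}
has a unique RCLL solution \cite{FTT}. Let $X^0$ be the noiseless solution and $Y^\e=(X^\e-X^0)/a$.

\begin{theorem}\label{thm:mild}
Suppose that for almost every $t$ the map $F$ has a G\^ateaux derivative $A(t)$ at $X^0(t)$. Let $I(\eta)$ be the infimum of $\frac12\|\psi\|_2^2$ over all $\psi\in L^2(\nu_T)$ such that
\[
\eta(t)=\int_0^tS(t-s)A(s)\eta(s)\,ds+\int_{\X\times[0,t]}S(t-s)G(X^0(s),y)\psi(y,s)\,\nu(dy)ds,\qquad t\in[0,T].
\]
Then parts (a) and (c) of Theorem \ref{thm:fixed} hold for the LDP in $D([0,T]:H)$ with rate function $I$. Part (b) holds for monotone scales.
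\end{theorem}

\section{Proof of Theorem \ref{thm:gen} and Auxiliary Results}\label{sec:gen}

\begin{proof}[Proof of Lemma \ref{lem:light}]
(a) Taking $u=v$ in \eqref{light} gives $\e^{-1}\theta_\e(r)=va^{-2}\theta_\e(v/a)\le ve^{-\lambda v}$ for small $\e$. This proves the first claim.

For the converse, fix $\lambda\ge1$ and take any $\e_1$ so small that
\[
\theta_{\e'}(r(\e'))\le\e'e^{-(2\lambda+2)v(\e')}\qquad\text{for all }\e'\le\e_1 .
\]
Let $\e\le\e_1$ satisfy $1/(\lambda a)\ge r(\e_1)$, and let $u\in[1/\lambda,v]$. Then $w=u/a$ lies in $[r(\e_1),r(\e)]$. Let $\e'$ be the first term of the sequence $\min(2^j\e,\e_1)$, $j\ge0$, with $r(\e')\le w$, and write $r'=r(\e')$, $v'=v(\e')$. Since $a$ is monotone, $r$ drops by at most a factor $2$ from one term to the next, so $r'\ge w/2$. Hence $v'\ge ar'\ge u/2$ and $a^{-2}\e'=v'/(ar')^2\le4\lambda^2v'$. As $\theta_\e(w)\le\theta_{\e'}(r')$,
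\[
e^{\lambda u}a^{-2}\theta_\e(w)\le4\lambda^2v'e^{-2v'}\le4\lambda^2\sup_{\e''\le\e_1}e^{-v(\e'')} .
\]
Let $\e\to0$ and then $\e_1\to0$.

(b) If $\theta(w)\le e^{-\delta w}$ for large $w$, the supremum in \eqref{light} is eventually at most $a^{-2}e^{-\delta/(2\lambda a)}$, which tends to $0$. Otherwise there are increasing $w_n\ge n^2$ with $\theta(w_n)\ge e^{-w_n/n}$. Put $\e_n=1/(nw_n)$ and $a=1/n$ on $(\e_{n+1},\e_n]$, with $a=1$ above $\e_1$. This is a monotone scale. At $\e_n$ we have $r=w_n$ and $v=w_n/n$, so $\e^{-1}\theta(r)\ge e^{-v}$ there. By (a), $\theta$ is not light.

Parts (c) and (d) follow from (a). In (c), $v=r^{(1-2\gamma)/(1-\gamma)}$ and $\log(1/\e)=o(v)$. In (d), $\e^{-1}\theta(r)=r^{2-p+o(1)}/v$, and $\e^{-1/2}\le r\le\e^{-1}$ for small $\e$.
\end{proof}

The following is the basic estimate. It is stated for a Gelfand triple as in Section \ref{sec:infstat}.

\begin{lemma}\label{lem:exp}
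Let $Z^\e$ be adapted, with paths in $D([0,T]:H)\cap L^2([0,T]:V)$, and suppose
\[
Z^\e(t)=\int_0^t\beta^\e(s)\,ds+r^{-1}\int_{\X\times[0,t]}h^\e\,d\tN .
\]
Here $\beta^\e$ is progressively measurable with paths in $L^2([0,T]:V')$, and $h^\e$ is predictable with $\|h^\e\|_2<\infty$ a.s. Let $\tau^\e\le T$ be stopping times and $\mathcal E^\e\ge0$ measurable processes. Suppose there are a constant $\sigma$, a light family $\{\theta_\e\}$ and a nonnegative $\ell\in L^1[0,T]$ such that, for small $\e$ and almost surely,
\[
\|h^\e1_{\{s\le\tau^\e\}}\|_2\le\sigma,\qquad\nu_T\{\|h^\e\|>w,\ s\le\tau^\e\}\le\theta_\e(w)\quad\text{for all }w>0,
\]
and $\langle\beta^\e,Z^\e\rangle\le\ell\|Z^\e\|^2-\mathcal E^\e$ a.e.\ on $[0,\tau^\e]$. Then for all $\delta,\lambda>0$,
\[
\limsup_{\e\to0}\frac1v\log\PP\Big(\sup_{t\le\tau^\e}\|Z^\e(t)\|\ge\delta\ \text{ or }\int_0^{\tau^\e}\mathcal E^\e\,ds\ge\delta^2\Big)\le\sigma^2e^\lambda-\lambda\delta e^{-\|\ell\|_1}.
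\]
\end{lemma}

\begin{proof}
We drop the superscript $\e$ from the processes. The function $f(x)=(v^{-1}+\|x\|^2)^{1/2}$ is $1$-Lipschitz on $H$, with $Df(x)=x/f(x)$ and $0\le D^2f\le v^{1/2}$. Put
\[
k(y,s)=v\big[f(Z(s-)+r^{-1}h(y,s))-f(Z(s-))\big]1_{\{s\le\tau\}},\qquad\Sigma(t)=\frac1v\int_{\X\times[0,t]}k\,d\tN .
\]
Then $|k|\le a\|h\|1_{\{s\le\tau\}}$, so
\begin{equation}\label{kbounds}
\e^{-1}\int k^2\,d\nu_T\le v\sigma^2,\qquad\nu_T\{|k|>u\}\le\theta_\e(u/a).
\end{equation}
If $M$ denotes the martingale part of $Z$, It\^o's formula for the squared norm \cite{GK} reads
\[
\|Z(t)\|^2=2\int_0^t\langle\beta,Z\rangle\,ds+2\int_0^t\langle Z(s-),dM(s)\rangle+\sum_{s\le t}\|\Delta M(s)\|^2 .
\]
The scalar It\^o formula then gives, for $t\le\tau$,
\begin{align*}
f(Z(t))=v^{-1/2}&+\int_0^t\frac{\langle\beta,Z\rangle}{f(Z)}\,ds+\Sigma(t)\\
&+\frac1\e\int_{\X\times[0,t]}\big[f(Z+h/r)-f(Z)-\langle Df(Z),h/r\rangle\big]\,d\nu_T .
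\end{align*}
The last term is at most $\frac12\e^{-1}v^{1/2}r^{-2}\sigma^2=\frac12\sigma^2v^{-1/2}$. Let $\Xi(t)=f(Z(t))+\int_0^t\mathcal E/f(Z)\,ds$. Since $\|Z\|^2/f(Z)\le\Xi$, Gronwall's lemma yields
\[
\sup_{t\le\tau}\Xi(t)\le e^{\|\ell\|_1}\Big(\sup_{t\le T}\Sigma(t)+(1+\sigma^2)v^{-1/2}\Big).
\]
If $\sup_{t\le\tau}\Xi(t)<\delta$, then $\sup_{t\le\tau}\|Z(t)\|<\delta$ and $\int_0^\tau\mathcal E\,ds<\delta^2$. It therefore suffices to show that, for every $\delta'>0$,
\begin{equation}\label{scalar}
\limsup_{\e\to0}v^{-1}\log\PP\Big(\sup_{t\le T}\Sigma(t)\ge\delta'\Big)\le\sigma^2e^\lambda-\lambda\delta'.
\end{equation}

Let $\hat k=k1_{\{|k|\le v\}}$. By \eqref{kbounds}, the probability that $N^\e$ has an atom in $\{|k|>v\}$ is at most $\e^{-1}\theta_\e(r)$, which is negligible. If there is no such atom, then for all $t$,
\[
\Big|v\Sigma(t)-\int_{\X\times[0,t]}\hat k\,d\tN\Big|\le\e^{-1}\int|k|1_{\{|k|>v\}}\,d\nu_T\le\sigma^2 .
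\]
The quantity $e^{\lambda u}-1-\lambda u$ is nonnegative. It is at most $e^\lambda u^2$ for $|u|\le1$, and at most $e^{\lambda|u|}$ for all $u$. Splitting the range $|\hat k|>1$ into the sets $j<|\hat k|\le j+1$, $j\in\mathbb N$, we obtain
\[
\frac1\e\int(e^{\lambda\hat k}-1-\lambda\hat k)\,d\nu_T\le v\sigma^2e^\lambda+v\sum_{1\le j\le v}e^{\lambda(j+1)}a^{-2}\theta_\e(j/a).
\]
The sum tends to $0$, by \eqref{light} with $\lambda+1$ in place of $\lambda$. The process
\[
\exp\Big\{\lambda\int_{\X\times[0,t]}\hat k\,d\tN-\frac1\e\int_{\X\times[0,t]}(e^{\lambda\hat k}-1-\lambda\hat k)\,d\nu_T\Big\}
\]
is a nonnegative supermartingale starting at $1$. Its maximal inequality gives \eqref{scalar}.
\end{proof}

We will use a variant of the extended contraction principle (cf.\ \cite{DZ,Pu01}). Let $\{M^\e\}$ satisfy the LDP with rate function $J$ in a metric space. Suppose that for each $\kappa>0$ we have events $\Omega_{\e,\kappa}$ with
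\begin{equation}\label{omega}
\limsup_{\e\to0}v^{-1}\log\PP(\Omega_{\e,\kappa}^c)\le-\kappa .
\end{equation}
Call $(\e_n,\omega_n)$ a \emph{$\kappa$-sequence for $m$} if $\e_n\to0$, $\omega_n\in\Omega_{\e_n,\kappa}$ and $M^{\e_n}(\omega_n)\to m$. Such a sequence exists whenever $J(m)<\kappa$. Indeed, for each neighborhood $O$ of $m$, the lower bound gives $\PP(M^\e\in O)>\PP(\Omega^c_{\e,\kappa})$ for small $\e$.

\begin{lemma}\label{lem:contr}
Let $Y^\e$ be random elements of a metric space $E$, and let $\Gamma:\{J<\infty\}\to E$. Suppose that $Y^{\e_n}(\omega_n)\to\Gamma(m)$ whenever $J(m)<\kappa$ and $(\e_n,\omega_n)$ is a $\kappa$-sequence for $m$. Then $\{Y^\e\}$ satisfies the LDP with rate function $I(\eta)=\inf\{J(m):\Gamma(m)=\eta\}$.
\end{lemma}

\begin{proof}
Let $m_n\to m$ in $\{J\le\alpha\}$, and let $\kappa=\alpha+1$. From a $\kappa$-sequence for $m_n$ select a term $(\e_n,\omega_n)$ such that $\e_n<1/n$, and $M^{\e_n}(\omega_n)$ and $Y^{\e_n}(\omega_n)$ are within $1/n$ of $m_n$ and $\Gamma(m_n)$. These terms form a $\kappa$-sequence for $m$, so $\Gamma(m_n)\to\Gamma(m)$. Thus $\Gamma$ is continuous on level sets, and $I$ is a rate function.

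Let $O$ be an open set containing $\Gamma(m)$, and let $\kappa>J(m)$. By hypothesis there is $\delta>0$ such that $\Omega_{\e,\kappa}\cap\{d(M^\e,m)<\delta\}\subset\{Y^\e\in O\}$ for $\e<\delta$. With \eqref{omega} this gives the lower bound.

Let $C$ be closed and $0\le\alpha<\inf_CI$. By the hypothesis and the compactness of $\{J\le\alpha\}$, there is $\delta>0$ such that for $\e<\delta$,
\[
\{Y^\e\in C\}\subset\Omega^c_{\e,\alpha+1}\cup\{d(M^\e,\{J\le\alpha\})\ge\delta\}.
\]
Hence $\limsup v^{-1}\log\PP(Y^\e\in C)\le-\alpha$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For $j\in\mathbb N$ choose a finite sum $g_j(y,s)=\sum_i1_{B_i}(y)c_i(s)$ with $\|g-g_j\|_2\le1/j$. Here the $B_i$ are disjoint and of finite measure, and the $c_i$ are $C^1$ functions with values in a finite dimensional subspace of $H$. The operators $\Lambda_{g_j}$ are compact by the Arzel\`a--Ascoli theorem, and hence so is their norm limit $\Lambda_g$. The set $\{J_g\le\alpha\}$ is the image under $\Lambda_g$ of the closed ball of radius $\sqrt{2\alpha}$, so $J_g$ is a rate function.

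Integration by parts gives
\[
M_j^\e(t):=r^{-1}\int_{\X\times[0,t]}g_j\,d\tN=\sum_i\Big(c_i(t)W_i^\e(t)-\int_0^tc_i'(s)W_i^\e(s)\,ds\Big).
\]
By Theorem \ref{thm:poi} and Lemma \ref{lem:contr}, $\{M_j^\e\}$ satisfies the LDP with rate function $J_{g_j}$.

The tail of $\|g^\e-g_j\|$ is bounded by $\theta_\e(w/2)+\nu_T\{\|g_j\|>w/2\}$, which is light because $g_j$ is bounded. Apply Lemma \ref{lem:exp} with $V=H$, no drift, $\tau^\e=T$ and $\sigma=2/j$. Letting $j\to\infty$ and then $\lambda\to\infty$, we find that for every $\delta>0$,
\begin{equation}\label{approx}
\lim_{j\to\infty}\limsup_{\e\to0}v^{-1}\log\PP(\|M^\e-M_j^\e\|_\infty\ge\delta)=-\infty .
\end{equation}
For $\psi\in L^2(\nu_T)$ and large $j$,
\[
\PP(d(M^\e,\Lambda_g\psi)<3\delta)\ge\PP(d(M_j^\e,\Lambda_{g_j}\psi)<\delta)-\PP(\|M^\e-M_j^\e\|_\infty\ge\delta),
\]
and the lower bound follows from \eqref{approx}. Now let $C$ be closed and nonempty, $0\le\alpha<\inf_CJ_g$, and $3\delta=d(C,\{J_g\le\alpha\})>0$. For large $j$ the set $\{J_{g_j}\le\alpha\}$ lies within distance $\delta$ of $\{J_g\le\alpha\}$. Therefore
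\[
\PP(M^\e\in C)\le\PP(d(M_j^\e,\{J_{g_j}\le\alpha\})\ge\delta)+\PP(\|M^\e-M_j^\e\|_\infty\ge\delta),
\]
and the upper bound follows.
\end{proof}

Two more lemmas are common to all the equations we consider. The first verifies Condition \ref{cond:gen} after stopping.

\begin{lemma}\label{lem:loc}
Let $G$ satisfy Condition \ref{cond:var}(a) on a Borel set $\mathcal D\subset H$. Let $X^\e$ be adapted and RCLL, let $X^0$ be deterministic and continuous, and suppose both lie in $\mathcal D$ at almost every time. Let $Y^\e=(X^\e-\xi^\e)/a$, where the $\xi^\e$ are deterministic continuous paths converging uniformly to $X^0$. Suppose that for every $R$ there is a light family $\{\vartheta^R_\e\}$ such that, almost surely,
\begin{equation}\label{pathtail}
\int_0^T\Theta(X^\e(s),w)1_{\{\|Y^\e(s)\|<R\}}\,ds\le\vartheta^R_\e(w),\qquad w>0 .
\end{equation}
Then there are $R_\e\to\infty$, and integrands $g^\e$ satisfying Condition \ref{cond:gen} with $g(y,s)=G(X^0(s),y)$, such that
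\[
g^\e(y,s)=G(X^\e(s-),y)\quad\text{for}\quad s\le\tau^\e:=T\wedge\inf\{t:\|Y^\e(t)\|\ge R_\e\}.
\]
\end{lemma}

\begin{proof}
Choose $\e_n\downarrow0$ so that, for $\e<\e_n$, we have $a\le n^{-2}$ and the supremum in \eqref{light} for $\vartheta^n_\e$ and $\lambda=n$ is at most $1/n$. Let $R_\e=n$ for $\e_{n+1}\le\e<\e_n$, and $R_\e=1$ for $\e\ge\e_1$. Then $aR_\e\to0$, and $\{\vartheta_\e^{R_\e}\}$ is light because that supremum increases with $\lambda$. For $s>\tau^\e$ put $g^\e=g1_{\{\|g\|\le a^{-1/2}\}}$. Then
\[
\|g^\e-g\|_2\le L\sqrt T\,(aR_\e+\|\xi^\e-X^0\|_\infty)+\|g1_{\{\|g\|>a^{-1/2}\}}\|_2\to0 .
\]
Moreover $\nu_T\{\|g^\e\|>w\}\le\vartheta_\e^{R_\e}(w)+\nu_T\{w<\|g\|\le a^{-1/2}\}$, and the right side is light.
\end{proof}

By right continuity, $\tau^\e=T$ whenever $\sup_{t\le\tau^\e}\|Y^\e(t)\|<R_\e$. The second lemma is used to prove necessity.

\begin{lemma}\label{lem:jump}
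Let $\{Y^\e\}$ satisfy the LDP with rate function $I$ in $D([0,T]:E)$, where $E$ is a Hilbert space. Suppose that $Y^\e$ jumps by $r^{-1}h^\e(y,s)$ at each atom $(y,s)$ of $N^\e$, with $h^\e$ predictable. Let $\delta>0$ and $t_\e\in(0,T]$, and let $q_\e\ge0$ be deterministic measurable functions such that, for small $\e$,
\[
\PP\big(\nu\{y:\|h^\e(y,s)\|_E>\delta r\}\ge q_\e(s)\big)\ge1/2\qquad\text{for a.e. }s\le t_\e .
\]
If $t_\e\to0$, or if $I=\infty$ at every discontinuous path, then $\e^{-1}\int_0^{t_\e}q_\e(s)\,ds$ is negligible.
\end{lemma}

\begin{proof}
Let $C_t$ be the closed set of paths having a jump of norm at least $\delta$ in $(0,t]$. These sets decrease to $\emptyset$ as $t\downarrow0$, so $\inf_{C_t}I\to\infty$ by compactness of the level sets. In the second case $\inf_{C_T}I=\infty$. In both cases $\PP(Y^\e\in C_{t_\e})$ is negligible.

Let $\varsigma$ be the time of the first atom with $\|h^\e\|_E>\delta r$. Then $p_\e=\PP(\varsigma\le t_\e)$ is negligible. It equals the expected number of such atoms up to time $\varsigma\wedge t_\e$. By the compensation formula,
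\[
p_\e=\frac1\e\int_0^{t_\e}\EE\big[1_{\{s\le\varsigma\}}\,\nu\{y:\|h^\e(y,s)\|_E>\delta r\}\big]\,ds\ge\Big(\frac12-p_\e\Big)\frac1\e\int_0^{t_\e}q_\e(s)\,ds
\]
for small $\e$, and the result follows.
\end{proof}

\section{Proofs for the Finite Dimensional Problem (Theorems \ref{thm:unif} and \ref{thm:fixed})}

Condition \ref{cond:lip} is in force in this section. Let $(x_\e,z_\e)\to(x,z)$ and define
\[
F^\e(s,\zeta)=\frac{F(\phi_s(x_\e)+a\zeta)-F(\phi_s(x_\e))}{a},\qquad\Psi^\e_t(\zeta)=\frac{\phi_t(x_\e+a\zeta)-\phi_t(x_\e)}{a}.
\]
The field $F^\e(s,\cdot)$ is $L$-Lipschitz and vanishes at $0$, and $\Psi^\e$ is its flow. The fields $F^\e$ need not converge pointwise, but convergence of their flows is enough.

\begin{lemma}\label{lem:flow}
\begin{enumerate}
\item[(a)] If $x$ is regular, then $Q_x$ is Lipschitz and invertible, and $A_x$ has operator norm at most $L$ a.e. Almost every $x$ is regular. If $F$ is differentiable at $\phi_t(x)$ for a.e.\ $t$, then $x$ is regular and $A_x(t)=DF(\phi_t(x))$ a.e.
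\item[(b)] Suppose that $x$ is regular and
\begin{equation}\label{flowconv}
\Psi^\e_t(\zeta)\to Q_x(t)\zeta\qquad\text{for all }t\in[0,T],\ \zeta\in\R^d .
\end{equation}
Then for every $\eta\in C([0,T]:\R^d)$, $\int_0^t[F^\e(s,\eta(s))-A_x(s)\eta(s)]\,ds\to0$ uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference $\Delta(t)=\phi_t(x+\zeta)-\phi_t(x)$ satisfies $|\Delta(t)-\Delta(s)|\le L\int_s^t|\Delta(u)|\,du$. Hence $e^{-LT}|\zeta|\le|\Delta(t)|\le e^{LT}|\zeta|$, and $\Delta/|\zeta|$ is Lipschitz with constant $Le^{LT}$. These bounds pass to $Q_x(t)\zeta$, which proves the first claim.

By Rademacher's theorem, at almost every $x$ the maps $\phi_t$ with rational $t$ are all differentiable. The Lipschitz bound on $\Delta/|\zeta|$ extends this to every $t$.

For the last claim, let $Q$ solve $\dot Q=DF(\phi_t(x))Q$ with $Q(0)$ the identity. By Gronwall's lemma,
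\[
|\Delta(t)-Q(t)\zeta|\le e^{LT}\int_0^T\big|F(\phi_s(x)+Q(s)\zeta)-F(\phi_s(x))-DF(\phi_s(x))Q(s)\zeta\big|\,ds ,
\]
which is $o(|\zeta|)$ by dominated convergence.

(b) By equicontinuity, \eqref{flowconv} is uniform in $t$. Thus for fixed $\zeta$, uniformly in $t_1\le t_2$,
\[
\int_{t_1}^{t_2}F^\e(s,Q_x(s)\zeta)\,ds=\Psi^\e_{t_2}(\zeta)-\Psi^\e_{t_1}(\zeta)+o(1)\to\int_{t_1}^{t_2}A_x(s)Q_x(s)\zeta\,ds .
\]
The assertion therefore holds when $Q_x^{-1}\eta$ is a step function. Every continuous $\eta$ is a uniform limit of such functions, and the integrand is $2L$-Lipschitz in $\eta(s)$. This proves (b).
\end{proof}

\begin{proposition}\label{prop:suff}
Let $Y^\e$ be as in \eqref{Ydef}, with $(x_\e,z_\e)\to(x,z)$ and $x$ regular. If \eqref{flowconv} and the hypothesis \eqref{pathtail} of Lemma \ref{lem:loc} hold, then $\{Y^\e\}$ satisfies the LDP with rate function $I_{x,z}$.
\end{proposition}

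\begin{proof}
Apply Lemma \ref{lem:loc} with $\xi^\e(t)=\phi_t(x_\e)$ and $X^0(t)=\phi_t(x)$. By Theorem \ref{thm:gen}, the resulting $M^\e$ satisfy the LDP with rate function $J_g$. On an event of probability one,
\begin{equation}\label{Yeq}
Y^\e(t)=z_\e+\int_0^tF^\e(s,Y^\e(s))\,ds+M^\e(t),\qquad t\le\tau^\e .
\end{equation}
Take this event as $\Omega_{\e,\kappa}$ for every $\kappa$. For continuous $m$, let $\eta=\Gamma(m)$ solve $\eta=z+\int_0^\cdot A_x\eta\,ds+m$.

Along a $\kappa$-sequence for $m$ we have $\|M^\e-m\|_\infty\to0$. By \eqref{Yeq}, $\sup_{t\le\tau^\e}|Y^\e(t)|\le e^{LT}(|z_\e|+\|M^\e\|_\infty)$. This stays bounded, so $\tau^\e=T$ eventually. Gronwall's lemma then gives
\[
\|Y^\e-\eta\|_\infty\le e^{LT}\Big(|z_\e-z|+\|M^\e-m\|_\infty+\sup_{t\le T}\Big|\int_0^t[F^\e(s,\eta(s))-A_x(s)\eta(s)]\,ds\Big|\Big),
\]
which tends to $0$ by Lemma \ref{lem:flow}(b). The result follows from Lemma \ref{lem:contr}.
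\end{proof}

\subsection{Proof of Theorem \ref{thm:unif}}

We first note that \eqref{main} implies \eqref{pathtail} for every convergent family $(x_\e,z_\e)$. Indeed, let $K$ be a compact neighborhood of $\{\phi_t(x):t\le T\}$. For small $\e$ we may take $\vartheta^R_\e(w)=T\sup_K\Theta(\cdot,w)$, which is light by Lemma \ref{lem:light}(a).

If (ii) holds, then so does \eqref{flowconv}, because $\phi_t$ is $C^1$. Proposition \ref{prop:suff} gives (i), with rate function $I_{x,z}$.

Now assume (i), and suppose that \eqref{main} fails. Then there are $\kappa\in(0,\infty)$, a strictly decreasing sequence $\e_n\to0$, and convergent points $x_{\e_n}\to x$ such that, with $\rho=e^{-\kappa v}$,
\[
\Theta(x_\e,r)\ge\e\rho^2\qquad\text{for }\e=\e_n .
\]
Put $x_\e=x$ for all other $\e$, and $z_\e=0$. Let $\e=\e_n$ with $n$ large. If $|x'-x_\e|\le\rho$, then Chebyshev's inequality and $\e r^2=v$ give
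\[
\Theta(x',r/2)\ge\Theta(x_\e,r)-\frac{4L^2\rho^2}{r^2}\ge\e\rho^2\Big(1-\frac{4L^2}{v}\Big)\ge\frac{\e\rho^2}{2}.
\]
The It\^o isometry and Gronwall's lemma give $\EE|X^\e(s)-x_\e|^2\le Cs$ for $s\le T$, with $C$ independent of $\e$. Hence $\PP(|X^\e(s)-x_\e|\le\rho)\ge1/2$ for $s\le t_\e:=T\wedge\rho^2/(2C)$. Apply Lemma \ref{lem:jump} with $\delta=1/2$, with $q_\e=\e\rho^2/2$ along the sequence, and with $q_\e=0$ otherwise. Since $t_\e\to0$, it shows that $\rho^4/(4C)=e^{-4\kappa v}/(4C)$ is negligible along $\e_n$. This is false, so \eqref{main} holds.

It remains to show that $\phi_t$ is $C^1$. For each $(x,z)$ fix a zero $\eta_{x,z}$ of the rate function in (i). One exists by the upper bound for the whole space and compactness of the level sets. Let $x_\e\to x$ and $z_\e=z$. Since \eqref{pathtail} holds, we again have \eqref{Yeq}, where $\{M^\e\}$ satisfies the LDP with rate function $J_g$. By Gronwall's lemma,
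\[
\sup_{t\le\tau^\e}|Y^\e(t)-\Psi^\e_t(z)|\le e^{LT}\|M^\e\|_\infty .
\]
Fix $\delta>0$. For small $\e$, the event $\|M^\e\|_\infty<\delta e^{-LT}$ thus implies $\tau^\e=T$ and $\|Y^\e-\Psi^\e(z)\|_\infty<\delta$. Its complement has probability at most $e^{-cv}$ for some $c>0$, because $J_g$ vanishes only at $0$. On the other hand, the lower bound gives $\PP(d(Y^\e,\eta_{x,z})<\delta)\ge e^{-o(v)}$. The two events therefore intersect, and $d(\Psi^\e(z),\eta_{x,z})<2\delta$ for small $\e$.

Thus $\Psi^\e(z)\to\eta_{x,z}$. The convergence is uniform, since the paths $\Psi^\e(z)$ are continuous. We have shown that, for fixed $t$ and $z$,
\[
\frac{\phi_t(x_\e+az)-\phi_t(x_\e)}{a}\to\eta_{x,z}(t)\qquad\text{whenever }x_\e\to x .
\]
This means that the difference quotients converge locally uniformly to the function $x\mapsto\eta_{x,z}(t)$, and that this function is continuous. They also converge, as distributions, to the derivative of $\phi_t$ in the direction $z$. All first order distributional derivatives of $\phi_t$ are therefore continuous, so $\phi_t$ is $C^1$. \hfill$\Box$

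\subsection{Proof of Theorem \ref{thm:fixed}}

(a) Here \eqref{flowconv} holds because $x_\e=x_0$ is regular, and \eqref{pathtail} holds with $\vartheta^R_\e=\theta^R_\e$. Apply Proposition \ref{prop:suff}.

(b) If $|x-x'|\le Ra$, then
\begin{equation}\label{compare}
\Theta(x,w)\le\Theta(x',w/2)+\nu\{RaL_G>w/2\}.
\end{equation}
Hence $\theta^R_\e(w)\le\theta^0(w/2)+T\nu\{RaL_G>w/2\}$, and sufficiency follows from (a).

Conversely, assume the MDP. Let $g(y,s)=G(X^0(s),y)$ and $M_0^\e=r^{-1}\int_{\X\times[0,T]}g\,d\tN$. We first show that for some $c_1>0$ and all large $R$,
\begin{equation}\label{quad}
\limsup_{\e\to0}v^{-1}\log\PP(|M_0^\e|\ge R)\le-c_1R^2 .
\end{equation}
Fix $R\ge1$. Let $\tau=T\wedge\inf\{t:|Y^\e(t)|\ge R\}$ and $h^\e(y,s)=G(X^\e(s-),y)-g(y,s)$. Then $|h^\e|\le RaL_G$ for $s\le\tau$, and $\|h^\e1_{\{s\le\tau\}}\|_2\le LRa\sqrt T$. Lemma \ref{lem:exp} applies to $Z^\e(t)=r^{-1}\int_{\X\times[0,t]}h^\e\,d\tN$ with every $\sigma>0$, so $\PP(|Z^\e(\tau)|\ge1)$ is negligible. Since
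\[
M_0^\e=Y^\e(T)-\int_0^TF^\e(s,Y^\e(s))\,ds-Z^\e(T),
\]
we obtain
\[
\PP(|M_0^\e|\ge(2+LT)R)\le\PP(\|Y^\e\|_\infty\ge R)+\PP(|Z^\e(\tau)|\ge1).
\]
A solution of \eqref{skel} with $z=0$ satisfies $\|\eta\|_\infty\le e^{LT}\|g\|_2\|\psi\|_2$. The upper bound of the MDP now gives \eqref{quad}.

Suppose that $\theta^0$ is not light. Then the function $w\mapsto\nu_T\{k>w\}$ is not light for one of the signed coordinates $k=\pm g_i$. So there are $\lambda\ge1$, $c_2>0$, a sequence $\e\to0$ and numbers $u=u_\e\in[1/\lambda,v]$ such that the sets $B=\{k>u/a\}$ satisfy
\[
c_2e^{-\lambda u}\le a^{-2}\nu_T(B)\le\lambda^2\int_Bk^2\,d\nu_T\to0 .
\]
We argue along this sequence. The display shows that $u\to\infty$, and that the mean $\mu=va^{-2}\nu_T(B)$ of $N^\e(B)$ is $o(v)$. Fix $R\ge1$ and let $n=\lceil Rv/u\rceil\le2Rv/u$. Eventually $\mu/n\ge c_2ue^{-\lambda u}/(2R)\ge e^{-\lambda u}$, and so
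\[
\PP(N^\e(B)=n)\ge e^{-\mu}(\mu/n)^n\ge e^{-\mu-2\lambda Rv}.
\]
On this event $r^{-1}\int_Bk\,dN^\e\ge nu/v\ge R$. The compensator of this integral is $a^{-1}\int_Bk\,d\nu_T\le u^{-1}\|k\|_2^2$, which tends to $0$. The variable $r^{-1}\int_{B^c}k\,d\tN$ is independent of $N^\e(B)$, is centered, and has variance at most $\|k\|_2^2/v$. Consequently
\[
\limsup_{\e\to0}v^{-1}\log\PP(|M_0^\e|\ge R-1)\ge-2\lambda R .
\]
For large $R$ this contradicts \eqref{quad}.

(c) For small $\e$ we have $\theta^R_\e(w)\le T\nu\{h>w\}$, so sufficiency follows from (a) and Lemma \ref{lem:light}(a). Conversely, the LDP implies $\PP(\|Y^\e\|_\infty<R)\to1$ for some $R$, because level sets are bounded. Hence $\|X^\e-X^0\|_\infty\to0$ in probability. There is thus a fixed interval of positive length containing $t_0$ on which $\Theta(X^\e(s),cr)\ge\nu\{h>r\}$, with probability tending to one. Apply Lemma \ref{lem:jump} with $t_\e=T$, $\delta=c$, and $q_\e$ equal to $\nu\{h>r\}$ on this interval and to $0$ elsewhere. \hfill$\Box$

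\section{Proofs for the Infinite Dimensional Problem (Theorems \ref{thm:var} and \ref{thm:mild})}\label{sec:inf}

\subsection{Proof of Theorem \ref{thm:var}}

(a) Apply Lemma \ref{lem:loc} with $\xi^\e=X^0$ and $\vartheta^R_\e=\theta^R_\e$. By Theorem \ref{thm:gen}, the resulting $M^\e$ satisfy the LDP in $D([0,T]:H)$ with rate function $J_g$. With $\beta^\e(s)=[F(s,X^\e(s))-F(s,X^0(s))]/a$, almost surely
\begin{equation}\label{Yinf}
Y^\e(t)=\int_0^t\beta^\e(s)\,ds+M^\e(t),\qquad t\le\tau^\e .
\end{equation}
By Condition \ref{cond:var}(b), Lemma \ref{lem:exp} applies to $Y^\e$ with $\mathcal E^\e=c_0\|Y^\e\|_V^2$, $\sigma=\|g\|_2+1$ and $\lambda=1$. For each $\kappa$ we can therefore choose $R$ so that \eqref{omega} holds for the events
\[
\Omega_{\e,\kappa}=\Big\{\sup_{t\le\tau^\e}\|Y^\e(t)\|<R,\quad c_0\int_0^{\tau^\e}\|Y^\e(s)\|_V^2\,ds<R^2\Big\}.
\]
We remove from these events the null sets on which \eqref{Yinf} or the assumed path properties fail. Once $R_\e>R$, we have $\tau^\e=T$ on $\Omega_{\e,\kappa}$.

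Let $J_g(m)<\kappa$, and let $y_n$ and $m_n$ be the paths of $Y^\e$ and $M^\e$ along a $\kappa$-sequence for $m$. Every subsequence has a further subsequence along which $y_n$ converges weakly in $L^2([0,T]:V)$, say to $\tilde\eta$. Put
\[
\eta(t)=\int_0^tA(s)\tilde\eta(s)\,ds+m(t),
\]
which is continuous in $H_1$. For $\varphi\in\Phi$, \eqref{Yinf} and Condition \ref{cond:var}(c) give
\[
\sup_{t\le T}\Big|\varphi\Big(y_n(t)-\int_0^tA(s)y_n(s)\,ds-m_n(t)\Big)\Big|\le\rho_\varphi(a(\e_n)R)\int_0^T\|y_n(s)\|_V\,ds\to0 .
\]
The functions $t\mapsto\int_0^t\varphi(A(s)y_n(s))\,ds$ converge pointwise, by weak convergence. They are equicontinuous, by the Cauchy--Schwarz inequality. Hence $\varphi(y_n)\to\varphi(\eta)$ uniformly.

Now let $t_n\to t$. The points $y_n(t_n)$ lie in the closed ball of radius $R$ of $H$, which is compact in $H_1$. Each of their limit points agrees with $\eta(t)$ on $\Phi$, and so equals $\eta(t)$. It follows that $y_n\to\eta$ uniformly in $H_1$, that $\|\eta(t)\|\le R$, and that $\eta=\tilde\eta$ a.e. Thus $\eta$ belongs to $\mathcal C$ and solves
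\[
\eta=\int_0^\cdot A(s)\eta(s)\,ds+m .
\]
Since $\kappa$-sequences exist, this equation has a solution in $\mathcal C$ whenever $J_g(m)<\infty$. It is unique by Condition \ref{cond:var}(d), and we denote it by $\Gamma(m)$. By uniqueness the whole sequence $y_n$ converges to $\Gamma(m)$. Lemma \ref{lem:contr} completes the proof of (a).

(b) Sufficiency follows from (a) and Lemma \ref{lem:light}(a), since $\theta^R_\e(w)\le T\nu\{h>w\}$ for small $\e$. Conversely, the LDP implies that $X^\e\to X^0$ uniformly in $H_1$, in probability. Apply Lemma \ref{lem:jump} with $E=H_1$, and with $t_\e$, $\delta$ and $q_\e$ as in the proof of Theorem \ref{thm:fixed}(c). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:mild}}

We use the dilation method of \cite{HS,FTT}. By the theorem of Sz.-Nagy there are a Hilbert space $\hat H\supset H$ and a strongly continuous unitary group $U$ on $\hat H$ such that $S(t)=\pi U(t)$ on $H$ for $t\ge0$. Here $\pi$ is the orthogonal projection onto $H$.

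Suppose that $\{\theta^R_\e\}$ is light for every $R$, and take $g^\e$, $g$ and $\tau^\e$ from Lemma \ref{lem:loc}. Since $U$ preserves norms, $U(-s)g^\e(y,s)$ and $\hat g(y,s)=U(-s)g(y,s)$ satisfy Condition \ref{cond:gen} in $\hat H$. The corresponding integrals $\hat M^\e$ satisfy the LDP with rate function $J_{\hat g}$. With $F^\e(s,\zeta)=[F(X^0(s)+a\zeta)-F(X^0(s))]/a$, on an event of probability one,
\[
Y^\e(t)=\int_0^tS(t-s)F^\e(s,Y^\e(s))\,ds+\pi U(t)\hat M^\e(t),\qquad t\le\tau^\e .
\]
Take this event as $\Omega_{\e,\kappa}$. The operators $A(s)$ are strongly measurable in $s$ and have norm at most $L$. For continuous $m$ we may therefore define $\eta=\Gamma(m)$ as the unique continuous solution of
\[
\eta(t)=\int_0^tS(t-s)A(s)\eta(s)\,ds+\pi U(t)m(t).
\]
Along a $\kappa$-sequence for $m$, Gronwall's lemma shows first that $\sup_{t\le\tau^\e}\|Y^\e(t)\|$ is bounded, so that $\tau^\e=T$ eventually. It then gives
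\[
\|Y^\e-\eta\|_\infty\le e^{LT}\Big(\|\hat M^\e-m\|_\infty+\int_0^T\|F^\e(s,\eta(s))-A(s)\eta(s)\|\,ds\Big),
\]
which tends to $0$ by dominated convergence. Since $\pi U(t)\Lambda_{\hat g}\psi(t)=\int_{\X\times[0,t]}S(t-s)g\psi\,d\nu_T$, Lemma \ref{lem:contr} proves part (a).

The proofs of part (c) and of sufficiency in part (b) of Theorem \ref{thm:fixed} did not use the dimension, so they apply here. For necessity in (b), assume the LDP and choose $R$ with $\PP(\|Y^\e\|_\infty<R)\to1$. By \eqref{compare}, Lemma \ref{lem:jump} applies with $t_\e=T$, $\delta=1/2$ and
\[
q_\e(s)=\big(\Theta(X^0(s),r)-\nu\{RaL_G>r/2\}\big)^+ .
\]
By Condition \ref{cond:LG}, $\e^{-1}\nu\{RaL_G>r/2\}$ is negligible. Hence $\e^{-1}\theta^0(r)$ is negligible, and $\theta^0$ is light by Lemma \ref{lem:light}(a). \hfill$\Box$

\section{Examples}\label{sec:ex}

\subsection{Nuclear Space Valued Equations and Fluid Models}

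Assume Conditions 2.11 and 2.13(a)--(c) of \cite{BDG}, but not the exponential integrability Condition 2.13(d). In the notation of that paper, take
\[
V=H=\Phi_{-q},\qquad H_1=\Phi_{-q_1},\qquad\mathcal D=\Phi_{-p},\qquad F=b+\int_\X G(\cdot,y)\,\nu(dy).
\]
Let $\Phi$ be the nuclear space itself and $A(t)=Db(X^0(t))+\int D_xG(X^0(t),y)\nu(dy)$. Solutions exist by \cite[Theorem 2.12]{BDG}.

Parts (a) and (b) of Condition \ref{cond:var} follow from Condition 2.11 there. Condition 2.13 there bounds $A(t):H\to H_1$ uniformly in $t$, and makes the derivative of each $\varphi\circ F$ Lipschitz on $\mathcal D$. This gives part (c), with $\rho_\varphi$ linear. The same condition yields $\langle\zeta,A(t)\zeta\rangle_{H_1}\le C\|\zeta\|_{H_1}^2$, so part (d) follows from Gronwall's lemma. Finally, if $x\in\mathcal D$ and $\|x-X^0(s)\|<Ra$, then
\[
\|G(x,y)\|\le(1+m_T)M_G(y)+RaL_G(y).
\]
The conclusion of \cite[Theorem 2.14]{BDG} therefore holds as soon as $\nu\{M_G>w\}$ and $\nu\{aL_G>w\}$ are light.

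The models of \cite{GS} include the two dimensional Navier--Stokes equations. There $V\subset H$ is compact and $F(t,x)=f(t)-\mathbf Ax-\mathbf B(x,x)$. The operator $\mathbf A:V\to V'$ is linear and bounded with $\langle\mathbf Ax,x\rangle=\|x\|_V^2$, and $\mathbf B$ is bilinear with
\[
\langle\mathbf B(x,x'),x''\rangle=-\langle\mathbf B(x,x''),x'\rangle,\qquad\|\mathbf B(x,x')\|_{V'}^2\le C\|x\|\,\|x\|_V\|x'\|\,\|x'\|_V .
\]
Take $\mathcal D=V$, $H_1=V'$ and $A(t)z=-\mathbf Az-\mathbf B(z,X^0(t))-\mathbf B(X^0(t),z)$. The remainder in Condition \ref{cond:var}(c) is $-\mathbf B(z,z)$, so (c) holds. The left side in (b) equals
\[
\langle A(t)z,z\rangle=-\|z\|_V^2+\langle\mathbf B(z,z),X^0(t)\rangle\le-\tfrac12\|z\|_V^2+C\|X^0(t)\|_V^2\|z\|^2 .
\]
This gives (b). It also gives (d), by the energy equality, since $A\zeta\in L^2([0,T]:V')$ for $\zeta\in\mathcal C$.

The jump coefficient in \cite{GS} may depend on time, with growth and Lipschitz bounds $M_g,L_g\in L^2(\nu)$ that do not. Such dependence changes nothing in the proofs of Lemma \ref{lem:loc} and Theorem \ref{thm:var}(a). Thus, for the solutions considered in \cite{GS}, the MDP remains true when the Gaussian moment hypothesis H.8 there is replaced by lightness of the tails of $M_g$ and $aL_g$.

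\subsection{Spread of a Pollutant}

Consider the model of \cite{KX} and \cite[Section 6]{BDG} in mild form. The semigroup $S$ is generated by $D\Delta-\mathbf c\cdot\nabla-\alpha$ on $[0,l]^d$ with Neumann boundary conditions, where $D,\alpha>0$ and $\mathbf c\in\R^d$. This operator is self-adjoint and nonpositive on $H=L^2([0,l]^d,e^{-\mathbf c\cdot x/D}dx)$.

A mark $y=(\xi,q)$ consists of a site and an amount $q\ge0$. The measure $\nu$ is finite, with $\int q^2\,d\nu<\infty$. The jump coefficient is $G(u,y)=qK(u)1_{B(\xi)}$, where $B(\xi)\subset[0,l]^d$ is a ball of fixed radius centered at $\xi$ and $K:H\to\R$ is Lipschitz. The reaction term $F$ is Lipschitz and G\^ateaux differentiable.

Suppose that $x_0\in H$ and $K(X^0(t_0))\ne0$ for some $t_0$. Since $\|G(u,y)\|$ is comparable to $q|K(u)|$, Theorem \ref{thm:mild} shows that at a monotone scale the MDP holds in $D([0,T]:H)$ if and only if $\e^{-1}\nu\{q>r\}$ is negligible. For lognormal amounts, for instance, it holds exactly when $a=o(\sqrt\e\log(1/\e))$. The result in \cite{BDG} assumes $\int e^{\delta q^2}d\nu<\infty$ and is stated in a space of distributions.

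\subsection{The Role of Condition \ref{cond:LG}}

In the next two examples $F$ is constant, so every point is regular.

\medskip\noindent\emph{Lightness of $\theta^0$ is not sufficient.}
Let $d=2$ and $\X=\{0\}\cup[1,\infty)$, with $\nu\{0\}=1$ and $\int y^2\nu(dy)<\infty$. Take $F=0$, $x_0=0$, $G(x,0)=(1,0)$, and $G(x,y)=(0,x_1y)$ for $y\ge1$. Then $\theta^0(w)=0$ for $w\ge1$, and we may take $L_G(y)=y$. We claim that at a monotone scale the MDP holds if and only if Condition \ref{cond:LG} does.

One direction is Theorem \ref{thm:fixed}(b). For the other, Theorem \ref{thm:poi} shows that $Y_1^\e>1$ throughout $[T/2,T]$ with probability at least $e^{-Cv}$, for some $C$ and all small $\e$. Independently of this event, $N^\e$ has an atom in $(1/\e,\infty)\times(T/2,T]$ with probability $1-\exp(-T\nu\{L_G>1/\e\}/(2\e))$. When both occur, $Y^\e_2$ makes a jump of size $\e yY_1^\e(s-)>1$. Under the MDP such a jump has negligible probability. Hence $\e^{-1}\nu\{L_G>1/\e\}$ is negligible, as claimed.

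\medskip\noindent\emph{Lightness of $\theta^0$ is not necessary.}
Let $d=3$, $T=2$, $x_0=0$ and $a=\e^{1/4}$. Let $\X=\{-1,0\}\cup[1,\infty)$, with $\nu\{-1\}=1$, $\nu\{0\}=\varrho>0$ and $\nu(dy)=y^{-22}dy$ on $[1,\infty)$. Let $\chi:\R^2\to[0,1]$ be smooth and supported in the unit disc, with $\chi(0)=1$. Put $F=(1,\varrho,0)$, $G(x,-1)=(1,0,0)$, $G(x,0)=(0,1,0)$, and
\[
G(x,y)=\Big(0,\ 0,\ y\,\chi\big(y^9(x_1-1),\,y^9(x_2-\varrho)\big)\Big),\qquad y\ge1 .
\]
The Lipschitz constant of $G(\cdot,y)$ is $O(y^{10})$, so Condition \ref{cond:lip} holds. We have $X^0(t)=(t,\varrho t,0)$, and $\theta^0(w)$ is of order $\int_w^\infty y^{-9}y^{-22}dy$, that is, of order $w^{-30}$. By Lemma \ref{lem:light}(c), $\theta^0$ is not light for any $\varrho$. Nevertheless, \emph{the MDP holds for $\varrho=\sqrt2$, whereas it fails for $\varrho=1$.} Both claims use the fact that $(X_1^\e,X_2^\e)/\e$ is a pair of independent Poisson processes.

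Let $\varrho=\sqrt2$. Since $|j^2-2i^2|\ge1$ for integers $i\ge1$ and $j$, the lattice $\e\mathbb Z^2$ has distance at least $c\e^2$ from $(1,\sqrt2)$, for some $c>0$. For $y\ge1$, therefore, $G(X^\e(s),y)$ vanishes unless $y^9\le(c\e^2)^{-1}$. Hence $|G(X^\e(s),y)|\le C\e^{-2/9}=o(1/a)$ for all $s$ and $y$. This verifies \eqref{pathtail}, and Proposition \ref{prop:suff} gives the MDP.

Let $\varrho=1$ and $\e=1/n$. By Stirling's formula, $(X_1^\e,X_2^\e)=(1,1)$ throughout $[1,1+1/n]$ with probability at least $c/n$. Independently, $N^\e$ has an atom in $(r,\infty)\times(1,1+1/n]$ with probability at least $cr^{-21}$. So $Y^\e$ has a jump larger than $1$ with probability bounded below by a negative power of $n$. Since $v=\sqrt n$, this probability is not negligible, and the MDP fails.

\end{document}
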